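\documentclass[a4paper]{article}

\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem*{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\N}{\mathbb{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\LN}{\mathcal{L}(\mathbb{N})}
\newcommand{\defeq}{\mathrel{:\equiv}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\wt}[1]{\lvert #1\rvert}
\newcommand{\num}[1]{\underline{#1}}
\newcommand{\step}{\mathrel{\triangleright}}
\newcommand{\steps}{\mathrel{\triangleright^{*}}}
\newcommand{\To}{\Rightarrow}
\newcommand{\zero}{\mathsf{zero}}
\newcommand{\suc}{\mathsf{succ}}
\newcommand{\pred}{\mathsf{pred}}
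\newcommand{\ifz}{\mathsf{ifz}}
\newcommand{\fix}{\mathsf{fix}}
\newcommand{\cK}{\mathsf{K}}
\newcommand{\cS}{\mathsf{S}}
\newcommand{\isdef}{\mathsf{isdefined}}
\newcommand{\val}{\mathsf{value}}

\title{The Scott model of PCF without logical relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a simpler proof of de Jong's theorem that the Scott model of PCF is
  sound and computationally adequate in constructive, predicative univalent type
  theory. The proof uses no logical relation, computability predicate or
  normalisation theorem. We label each fixed point combinator with a number of
  unfoldings and read the reduction rules as the definition of a numerical
  weight. Adequacy follows by induction on this weight, at the base type alone.
  The same induction shows that it is semidecidable whether the denotation of a
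  program is defined.
\end{abstract}

\section{Introduction}

We prove soundness and computational adequacy of the Scott model of PCF by a
counting argument. The model goes back to Scott's work of 1969~\cite{Scott}, and
Plotkin~\cite{Plotkin} established its adequacy in 1977. In 2019,
de~Jong~\cite{deJong} showed that both the model and the theorem are available
in univalent type theory without excluded middle, countable choice or
propositional resizing. We keep his language, his model and his foundations, and
change the proof.

\subsection{Technical preliminaries}

Adequacy says that a term of the base type $\iota$ that denotes a number also
reduces to that number. Induction on the term does not prove this, because its
subterms may have higher types. The usual remedy extends the statement to all
types by means of a logical relation.

We follow the computation instead, since it never leaves the base type. For this
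we need a quantity that decreases. By continuity, a term that denotes a number
still does so when each fixed point combinator is limited to sufficiently many
unfoldings. For terms limited in this way, we can simply \emph{declare} that a
redex weighs one more than its reduct. For instance, the rule
$\cS\,f\,g\,a \step f\,a\,(g\,a)$ becomes the definition
\[
  \wt{\cS}\,f\,g\,x \defeq f\,x\,(g\,x)+1
\]
of an ordinary total functional over $\N$. A term of base type then has a
natural number as its weight, and we do induction on that number.

\subsection{Overview of results}

Our foundation is that of~\cite{deJong}: intensional Martin-L\"of type theory
with inductive types, universes $\U_0:\U_1$, function extensionality,
propositional extensionality, and propositional truncations that eliminate into
propositions of any universe. We write $\Omega:\U_1$ for the type of
propositions in $\U_0$, and $\exists$ for truncated $\Sigma$. Besides the
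elementary closure properties of propositions and sets, we quote one result: a
type is a set if it carries a reflexive proposition-valued relation that implies
equality~\cite[Theorem~7.2.2]{HoTT}.

\begin{maintheorem}[de Jong]
  PCF has an interpretation $\sem{-}$ in pointed dcpos with carriers and orders
  in~$\U_1$, in which $\iota$ denotes the lifting $\LN$, function types denote
  dcpos of continuous maps, and $\fix$ denotes the least fixed point operator.
  It has the following properties.
  \begin{enumerate}
  \item \emph{Soundness.} For terms $s,t$ of any type, $s\steps t$ implies
    $\sem{s}=\sem{t}$.
  \item \emph{Computational adequacy.} If $t$ has type $\iota$ and
    $p:\isdef(\sem{t})$, then $t\steps\num{\val(\sem{t})(p)}$.
  \item If $t$ has type $\iota$, then $\isdef(\sem{t})$ is semidecidable.
  \end{enumerate}
\end{maintheorem}

\paragraph*{Sections~\ref{sec:domains}--\ref{sec:model}.}
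We construct the model in full. This material is known. Treating partial
elements as subsets with at most one member keeps the verifications short.

\paragraph*{Section~\ref{sec:adequacy}.}
We prove soundness, in the usual way, and adequacy. The new argument consists of
Definition~\ref{def:weight} and Lemma~\ref{lem:main}.

\paragraph*{Section~\ref{sec:semidec}.}
We read off semidecidability from the same lemma.

\paragraph*{Section~\ref{sec:size}.}
We check the universe levels.

\subsection{Related work}

The simplest earlier proof known to us uses a logical relation between terms and
denotations. It is the proof in Streicher's book~\cite[Chapter~4]{Streicher} and
in de~Jong's paper and thesis~\cite{deJong,Thesis}. It takes five inductions.
Three are on types, and show that the relation is closed under converse
reduction, contains $\bot$, and is closed under directed suprema. A fourth
handles the iterates in $\fix$, and a fifth, on terms, gives the fundamental
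theorem.

Our proof takes two: a three-line induction on terms, and the induction on the
weight. In place of the relation we define labels and weights, which carry no
side conditions, and we list the possible shapes of a term. Both proofs inspect
each constant, and both use the fact that reductions can be performed under
$\suc$, $\pred$ and $\ifz$. The relational proof is already short, so for
adequacy alone the gain lies more in structure than in length: there is no
invariant at higher types to formulate or maintain. In addition, the separate
argument for semidecidability in~\cite[Section~8]{deJong}, through determinism,
decidable equality of terms and step-indexed closures, becomes unnecessary.

Our two ingredients have well-known ancestors. Finite approximants of $\fix$
already occur in~\cite{Plotkin}. The closest earlier strategy is that of Plotkin
and Power~\cite{PlotkinPower}, who use an auxiliary language with indexed
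recursion operators. They prove that it terminates by a computability argument,
and then compare its operational semantics with the original one. Measuring
typed terms by functionals over $\N$ is due to Gandy~\cite{Gandy} and was
refined by de~Vrijer~\cite{deVrijer}. Barrett, Heijltjes and
McCusker~\cite{BHM} read such a measure as a count of machine steps. These three
works prove strong normalisation and use hereditarily monotone functionals. Our
observation is that adequacy needs neither monotonicity nor a second reduction
relation, so that the two ideas combine into one elementary induction. We know
of no earlier adequacy proof of this form.

The lifting in univalent type theory, and its connection with single-valued
relations, are due to Escard\'o and Knapp~\cite{EscardoKnapp}.

\subsection{Formalisation}

Unlike de~Jong's proof of adequacy, the proofs below have not been checked in a
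proof assistant.

\section{Basic domain theory}\label{sec:domains}

\begin{definition}
  A \emph{poset} is a set with a proposition-valued partial order $\sqsubseteq$.
  A family $(x_i)_{i:I}$ in it, with $I:\U_0$, is \emph{directed} if
  $\lVert I\rVert$ holds and for all $i,j$ there exists $k$ with
  $x_i,x_j\sqsubseteq x_k$. A \emph{pointed dcpo} is a poset with a least
  element $\bot$ and a supremum $\bigsqcup_i x_i$ for each directed family. A
  map is \emph{continuous} if it is monotone and preserves these suprema.
\end{definition}

\begin{lemma}\label{lem:exp}
  Let $D$ and $E$ be pointed dcpos.
  \begin{enumerate}
  \item The continuous maps $D\to E$ form a pointed dcpo $E^D$, whose order,
    least element and directed suprema are pointwise.
  \item If $(f_i,x_i)_{i:I}$ is directed in the componentwise order on
    $E^D\times D$, then $(f_i(x_i))_{i:I}$ is directed and
    $\bigl(\bigsqcup_i f_i\bigr)\bigl(\bigsqcup_i x_i\bigr)=\bigsqcup_i f_i(x_i)$.
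  \end{enumerate}
\end{lemma}
\begin{proof}
  (i) Continuity is a proposition, so $E^D$ is a poset by function
  extensionality. Constant maps are continuous because directed families are
  inhabited. The pointwise supremum $f$ of a directed family $(f_i)$ is
  monotone. It is continuous because
  $f(\bigsqcup_j x_j)=\bigsqcup_i\bigsqcup_j f_i(x_j)\sqsubseteq\bigsqcup_j f(x_j)$.

  (ii) Application is monotone, which gives directedness and the inequality
  $\sqsupseteq$. The left side equals $\bigsqcup_i\bigsqcup_j f_i(x_j)$, and each
  $f_i(x_j)$ lies below some $f_k(x_k)$, which gives $\sqsubseteq$.
\end{proof}

\begin{lemma}\label{lem:curry}
  A function of several variables between pointed dcpos that is continuous in
  each variable curries to an element of the iterated exponential. This applies
  to any expression built by application from variables and fixed elements.
\end{lemma}
\begin{proof}
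  By Lemma~\ref{lem:exp}(i), abstracting the last variable leaves a function that
  is continuous in each remaining variable, and we can repeat. For the second
  claim, identities and constant maps are continuous, and by
  Lemma~\ref{lem:exp}(ii) so is $x\mapsto F(x)(G(x))$ whenever $F$ and $G$ are.
\end{proof}

In particular, for each $k:\N$ we have an element $\mu_k\defeq\lambda f.f^k(\bot)$
of $D^{(D^D)}$. These elements increase with $k$, since $\bot\sqsubseteq f(\bot)$
and $f^k$ is monotone. Put $\mu\defeq\bigsqcup_k\mu_k$. Then
\begin{equation}\label{eq:mu}
  \mu_0(f)=\bot,\qquad \mu_{k+1}(f)=f(\mu_k(f)),\qquad \mu(f)=f(\mu(f)),
\end{equation}
where the third equation follows from the second by taking suprema. If
$f(d)\sqsubseteq d$, then every $f^k(\bot)$ lies below $d$, so $\mu(f)$ is the
least fixed point of $f$.

\section{Partial natural numbers}\label{sec:lifting}

\begin{definition}
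  The \emph{lifting} of $\N$ is $\LN\defeq\sum_{P:\Omega}(P\to\N)$. For
  $x\equiv(P,\varphi)$ we put
  \[
    \isdef(x)\defeq P,\qquad \val(x)\defeq\varphi,\qquad
    (n\in x)\defeq\textstyle\sum_{p:P}\varphi(p)=n.
  \]
  The order is $(x\sqsubseteq y)\defeq(\isdef(x)\to x=y)$. We write $\eta(n)$
  for $(\mathbf{1},\lambda p.n)$, and $\bot$ for the element whose proposition
  is the empty type.
\end{definition}

Membership is a proposition in $\U_0$. An element of $\LN$ has at most one
member, and it is defined exactly when it has one.

\begin{lemma}\label{lem:lift}
  \leavevmode
  \begin{enumerate}
  \item If $A:\N\to\Omega$ holds of at most one number, then there is a unique
    element $\{n\mid A(n)\}$ of $\LN$ whose members are the numbers
    satisfying~$A$.
  \item $\LN$ is a pointed dcpo. Its order is inclusion of members, and
    $\bigsqcup_i x_i=\{n\mid\exists_i\,n\in x_i\}$.
  \end{enumerate}
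\end{lemma}
\begin{proof}
  (i) For existence, take the proposition $\sum_n A(n)$ with its first
  projection. For uniqueness, let $(P,\varphi)$ and $(Q,\psi)$ have the same
  members. Then $P\leftrightarrow Q$, so by propositional extensionality and path
  induction we may take $Q$ to be $P$. For each $p:P$, the numbers $\varphi(p)$
  and $\psi(p)$ are members of the same element and hence equal. So
  $\varphi=\psi$.

  (ii) Having the same members is a reflexive proposition-valued relation that
  implies equality. Thus $\LN$ is a set, and $\sqsubseteq$ is proposition-valued.
  If $x\sqsubseteq y$ and $n\in x$, then $x=y$, so $n\in y$. Conversely, if $x$
  is included in $y$ and is defined, then the two have the same sole member, so
  $x=y$. Hence $\sqsubseteq$ is inclusion, which is a partial order by (i) and
  has least element $\bot$. Finally, let $(x_i)$ be directed. If $n\in x_i$ and
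  $n'\in x_j$, then both belong to some $x_k$, so $n=n'$. The union therefore
  exists by (i), and it is the supremum for inclusion.
\end{proof}

The \emph{Kleisli extension} of $h:\N\to\LN$ is
\[
  h^\#(x)\defeq\{n\mid\exists_m\,(m\in x)\times(n\in h(m))\}.
\]
It is monotone in $x$, and in $h$ for the pointwise order. It is also continuous
in each of them, because suprema are unions and existential quantifiers commute.
Comparing members gives
\begin{equation}\label{eq:kleisli}
  h^\#(\bot)=\bot,\qquad h^\#(\eta(m))=h(m).
\end{equation}

\section{PCF and its operational semantics}\label{sec:pcf}

\begin{definition}
  The \emph{PCF types} are generated from $\iota$ by $\To$. The \emph{PCF terms}
  are generated from the constants
  \begin{gather*}
    \zero:\iota,\qquad \suc,\pred:\iota\To\iota,\qquad
    \ifz:\iota\To\iota\To\iota\To\iota,\qquad
    \fix:(\sigma\To\sigma)\To\sigma,\\
    \cK:\sigma\To\tau\To\sigma,\qquad
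    \cS:(\sigma\To\tau\To\rho)\To(\sigma\To\tau)\To\sigma\To\rho,
  \end{gather*}
  for all types $\sigma,\tau,\rho$, by forming $f\,a:\tau$ from
  $f:\sigma\To\tau$ and $a:\sigma$. The \emph{numerals} are $\num{0}\defeq\zero$
  and $\num{n+1}\defeq\suc\,\num{n}$. A \emph{strict operator} is a term of the
  form $\suc$, $\pred$ or $\ifz\,a\,b$.
\end{definition}

The letter $e$ always stands for a strict operator, and $\vec v$ for a possibly
empty list of arguments.

\begin{definition}
  The relation $\step$ is the truncation of the inductive family generated by
  the \emph{basic rules}
  \begin{gather*}
    \pred\,\num{0}\step\num{0},\qquad
    \pred\,\num{n+1}\step\num{n},\qquad
    \ifz\,a\,b\,\num{0}\step a,\qquad
    \ifz\,a\,b\,\num{n+1}\step b,\\
    \cK\,a\,b\step a,\qquad
    \cS\,f\,g\,a\step f\,a\,(g\,a),\qquad
    \fix\,f\step f\,(\fix\,f),
  \end{gather*}
  and the \emph{context rules}
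  \[
    \frac{f\step g}{f\,a\step g\,a},\qquad\qquad
    \frac{r\step r'}{e\,r\step e\,r'}.
  \]
  We write $\steps$ for the truncation of its inductively defined reflexive
  transitive closure.
\end{definition}

When proving a proposition, we may remove these truncations and argue by
induction on derivations.

\begin{lemma}\label{lem:syntax}
  \leavevmode
  \begin{enumerate}
  \item If $r\steps r'$, then $e\,r\steps e\,r'$.
  \item Every term of type $\iota$ has one of the forms
    \[
      \zero,\qquad e\,r,\qquad \cK\,a\,b\,\vec v,\qquad
      \cS\,f\,g\,a\,\vec v,\qquad \fix\,f\,\vec v.
    \]
  \end{enumerate}
\end{lemma}
\begin{proof}
  (i) Apply the second context rule to each step.

  (ii) Every term is a constant applied to a list of arguments. For the result
  to have type $\iota$, the constant must receive all the arguments displayed in
  its type, and $\zero$, $\suc$, $\pred$ and $\ifz$ can take no more.
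\end{proof}

\section{The Scott model of PCF}\label{sec:model}

\begin{definition}
  Types are interpreted by $\sem{\iota}\defeq\LN$ and
  $\sem{\sigma\To\tau}\defeq\sem{\tau}^{\sem{\sigma}}$. Terms are interpreted by
  \begin{align*}
    \sem{\zero}&\defeq\eta(0), &
    \sem{\cK}&\defeq\lambda x\,y.\,x,\\
    \sem{\suc}&\defeq(\lambda n.\,\eta(n+1))^\#, &
    \sem{\cS}&\defeq\lambda f\,g\,x.\,f\,x\,(g\,x),\\
    \sem{\pred}&\defeq(\lambda n.\,\eta(n-1))^\#, &
    \sem{\fix}&\defeq\mu,\\
    \sem{\ifz}&\defeq\lambda x\,y.\,(\chi_{x,y})^\#, &
    \sem{f\,a}&\defeq\sem{f}(\sem{a}).
  \end{align*}
  Here $0-1$ is read as $0$, while $\chi_{x,y}(0)\defeq x$ and
  $\chi_{x,y}(n+1)\defeq y$.
\end{definition}

These are elements of the required dcpos by Lemma~\ref{lem:curry} and the
continuity of the Kleisli extension. For $\ifz$, note that each $\chi_{x,y}(n)$
is either $x$ or $y$, and so is continuous in both. By~\eqref{eq:kleisli} and
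induction, $\sem{\num{n}}=\eta(n)$.

\begin{remark}
  In~\cite{deJong}, the meanings of $\suc$, $\pred$ and $\ifz$ are given by
  formulas on pairs $(P,\varphi)$. Their results have the same members as ours,
  so the two interpretations are equal by Lemma~\ref{lem:lift}(i).
\end{remark}

\section{Soundness and computational adequacy}\label{sec:adequacy}

\begin{theorem}[Soundness]\label{thm:sound}
  If $s\steps t$, then $\sem{s}=\sem{t}$.
\end{theorem}
\begin{proof}
  The conclusion is a proposition, so we use induction on the derivation. The
  basic rules preserve denotations: those for $\pred$ and $\ifz$
  by~\eqref{eq:kleisli}, those for $\cK$ and $\cS$ by definition, and that for
  $\fix$ by~\eqref{eq:mu}. The remaining cases hold because equality is
  reflexive, transitive and respected by application.
\end{proof}

\begin{theorem}[Computational adequacy]\label{thm:adequate}
  Let $t$ be a term of type $\iota$. If $n\in\sem{t}$, then $t\steps\num{n}$.
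  Consequently, $t\steps\num{\val(\sem{t})(p)}$ for every $p:\isdef(\sem{t})$,
  and $\sem{t}=\sem{\num{n}}$ implies $t\steps\num{n}$.
\end{theorem}

We derive this from two lemmas. The first reduces the problem to bounded
recursion.

\begin{definition}
  \emph{Labelled terms} are generated like PCF terms, with constants $\fix^k$
  for $k:\N$ in place of $\fix$. They are interpreted like PCF terms, with
  $\sem{\fix^k}\defeq\mu_k$. For a PCF term $t$, we obtain $t^k$ by giving every
  occurrence of $\fix$ the label $k$.
\end{definition}

Different occurrences in a labelled term may carry different labels. Reduction
ignores them: for labelled terms, $u\step u'$ and $u\steps u'$ are statements
about the PCF terms obtained by erasing all labels. Lemma~\ref{lem:syntax} holds
for labelled terms too, with $\fix^k$ in place of $\fix$ and the same proof.

\begin{lemma}\label{lem:approx}
  For every PCF term $t$, the sequence $\sem{t^k}$ is increasing, with supremum
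  $\sem{t}$.
\end{lemma}
\begin{proof}
  By induction on $t$. For $\fix$ this is the definition of $\mu$. For any other
  constant the sequence is constant. For an application, use
  Lemma~\ref{lem:exp}(ii) and monotonicity of application.
\end{proof}

\begin{definition}\label{def:weight}
  Let $W_\iota\defeq\N$, and let $W_{\sigma\To\tau}\defeq(W_\sigma\to W_\tau)$
  consist of all functions. Extend $0$ and $(-)+1$ from $\N$ to every $W_\sigma$
  pointwise, so that $0(x)\defeq0$ and $(f+1)(x)\defeq f(x)+1$. The
  \emph{weight} $\wt{u}:W_\sigma$ of a labelled term $u$ of type $\sigma$ is
  given by
  \begin{align*}
    \wt{\zero}&\defeq0, &
    \wt{\cK}\,x\,y&\defeq x+1,\\
    \wt{\suc}\,x\defeq\wt{\pred}\,x&\defeq x+1, &
    \wt{\cS}\,f\,g\,x&\defeq f\,x\,(g\,x)+1,\\
    \wt{\ifz}\,x\,y\,z&\defeq x+y+z+1, &
    \wt{\fix^0}\,f&\defeq0,\\
    \wt{u\,v}&\defeq\wt{u}(\wt{v}), &
    \wt{\fix^{k+1}}\,f&\defeq f\,(\wt{\fix^k}\,f)+1.
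  \end{align*}
\end{definition}

Call a labelled term $u$ of type $\iota$ \emph{settled} if we have an element of
\[
  \bigl(\sem{u}=\bot\bigr)+\sum_{n:\N}\bigl(\sem{u}=\eta(n)\bigr)\times\bigl(u\steps\num{n}\bigr).
\]

\begin{lemma}[Main lemma]\label{lem:main}
  Every labelled term $u$ of type $\iota$ is settled.
\end{lemma}
\begin{proof}
  Numerals are settled, and so is any term that reduces to a settled term with
  the same denotation. We use strong induction on the natural number $\wt{u}$
  and go through the forms in Lemma~\ref{lem:syntax}(ii).

  \emph{Case 1: $u$ is $\zero$ or $\fix^0 f\,\vec v$.} The first is a numeral.
  The second denotes $\bot$ by~\eqref{eq:mu}, since least elements are pointwise.

  \emph{Case 2: $u$ is $\cK\,a\,b\,\vec v$, $\cS\,f\,g\,a\,\vec v$ or
  $\fix^{k+1}f\,\vec v$.} Let $u'$ be, respectively,
  \[
    a\,\vec v,\qquad f\,a\,(g\,a)\,\vec v,\qquad f\,(\fix^k f)\,\vec v.
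  \]
  Then $u\step u'$. We have $\sem{u}=\sem{u'}$ by the definitions of $\sem{\cK}$
  and $\sem{\cS}$ and by~\eqref{eq:mu}. We also have $\wt{u}=\wt{u'}+1$ by
  Definition~\ref{def:weight}, since $(-)+1$ is pointwise. So $u'$ is settled,
  and hence so is $u$.

  \emph{Case 3: $u$ is $e\,r$.} Here $\wt{r}<\wt{u}$, so $r$ is settled. If
  $\sem{r}=\bot$, then $\sem{u}=\bot$ by~\eqref{eq:kleisli}. Otherwise we have
  $m$ with $\sem{r}=\eta(m)$ and $r\steps\num{m}$. Then
  $\sem{u}=\sem{e\,\num{m}}$ and $u\steps e\,\num{m}$ by
  Lemma~\ref{lem:syntax}(i), so it suffices to settle $e\,\num{m}$. The term
  $\suc\,\num{m}$ is a numeral. The term $\pred\,\num{m}$ steps to a numeral. The
  term $\ifz\,a\,b\,\num{m}$ steps to $a$ or $b$, each of which weighs less than
  $u$ and so is settled. These steps preserve denotations
  by~\eqref{eq:kleisli}.
\end{proof}

\begin{proof}[Proof of computational adequacy]
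  Let $n\in\sem{t}$. By Lemmas~\ref{lem:approx} and~\ref{lem:lift}(ii), there
  exists $k$ with $n\in\sem{t^k}$. Our goal is a proposition, so we may fix such
  a $k$. The term $t^k$ is settled and does not denote $\bot$. Hence
  $\sem{t^k}=\eta(m)$ and $t\steps\num{m}$ for some $m$, and $n\in\eta(m)$ gives
  $m=n$.
\end{proof}

\begin{remark}
  A measure for strong normalisation must decrease when a redex is contracted
  inside an arbitrary argument. This is why Gandy's functionals are required to
  be monotone. PCF enters an argument only under a strict operator, whose weight
  is an explicit function on $\N$. No condition on the elements of $W_\sigma$ is
  therefore needed.
\end{remark}

\paragraph*{A bound on the number of steps.}
The reduction built in Lemma~\ref{lem:main} has at most $\wt{u}$ steps. Indeed,
Case~2 adds one step to a reduction of $u'$, and Case~3 joins a reduction of
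$r$, at most one further step, and possibly a reduction of $a$ or $b$. Thus if
$n\in\sem{t^k}$, then $t$ reaches $\num{n}$ within $\wt{t^k}$ steps.

\section{Semidecidability at the base type}\label{sec:semidec}

A proposition is \emph{semidecidable} if it is equivalent to one obtained from a
decidable predicate by finitely many existential quantifiers over $\N$.

\begin{theorem}\label{thm:semidec}
  For every term $t$ of type $\iota$, the proposition $\isdef(\sem{t})$ is
  semidecidable.
\end{theorem}
\begin{proof}
  By Lemmas~\ref{lem:approx} and~\ref{lem:lift}(ii), it is equivalent to
  $\exists_k\,\isdef(\sem{t^k})$. Lemma~\ref{lem:main} decides
  $\isdef(\sem{t^k})$ for each $k$.
\end{proof}

\begin{remark}
  De~Jong uses the different witness $\exists_n\exists_j\,t\step^j\num{n}$, where
  $\step^j$ is reduction in $j$ steps. We do not need it, but it is easily
  recovered. It is equivalent to $\isdef(\sem{t})$ by Theorems~\ref{thm:sound}
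  and~\ref{thm:adequate}. Moreover, each term of type $\iota$ is either a numeral
  with no reduct or a non-numeral with exactly one. This follows by induction on
  size from Lemma~\ref{lem:syntax}(ii), as a constant with too few arguments
  matches no rule. A term headed by $\cK$, $\cS$ or $\fix$ can only contract its
  head. A term $e\,r$ with $r$ not a numeral can only reduce $r$. A term
  $e\,\num{m}$ is a numeral or matches exactly one basic rule. So
  $t\step^j\num{n}$ is decided by running $t$ for up to $j$ steps.
\end{remark}

\section{Universe levels}\label{sec:size}

Terms, labelled terms, the reduction relations and the types $W_\sigma$ all lie
in $\U_0$. The carrier and order of $\LN$ lie in $\U_1$. The predicates that
define suprema and Kleisli extensions quantify only over $\N$ and over index
types in $\U_0$. They therefore take values in $\Omega$, as
Lemma~\ref{lem:lift}(i) requires.

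Suppose that the carriers and orders of $D$ and $E$ lie in $\U_1$. Continuity of
a map $D\to E$ is expressed by quantifying over $\U_0$, over families in $D$,
and over elements, so it lies in $\U_1$. The carrier and order of $E^D$ then lie
in $\U_1$ as well. Hence every $\sem{\sigma}$ is a pointed dcpo with carrier and
order in $\U_1$ and with suprema of $\U_0$-indexed directed families. No
resizing is used, and the theorem of the introduction is proved.

\section{Conclusion and future work}

Adequacy of the Scott model follows from two facts. A denotation is the supremum
of its bounded approximations, and a bounded program can be evaluated by
recursion on its weight. These facts also show why semidecidability of
denotations requires no choice: each program comes with a specified sequence of
approximations, for each of which definedness is decidable.

It would be useful to formalise the argument and compare it with the existing
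machine-checked proofs. The definition of $W_\sigma$ relies on the types being
simple, and we leave open whether a similar argument exists for languages with
recursive types.

\end{document}
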